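\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
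\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Virtual Kodaira Vanishing]{Virtual Kodaira Vanishing and the Cone Theorem in Donaldson--Thomas Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virtual Riemann--Roch theorems compute the Euler characteristic of a virtual structure sheaf. We prove vanishing theorems for its individual cohomology groups.

The Kodaira--Akizuki--Nakano theorem is shown to hold for every oriented projective $(-1)$-shifted symplectic derived scheme, and for every projective quasi-smooth derived scheme with nef obstruction sheaf. There is no hypothesis on the singularities. In the first case, which covers moduli spaces of stable sheaves on Calabi--Yau threefolds, we also prove Mori's cone theorem for the virtual canonical bundle. The main tools are microlocal multiplier ideals and a comparison between Gysin pullbacks along the virtual normal bundle and along the cotangent bundle of an ambient space.
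\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli spaces of enumerative geometry are often reducible, non-reduced and of the wrong dimension. The theory of Li--Tian \cite{LT} and Behrend--Fantechi \cite{BF} allows one to treat them, for many purposes, as if they were smooth. A perfect obstruction theory on a scheme $X$ provides a virtual tangent bundle $T^{\vir}$, a virtual canonical bundle $K^{\vir}$, a virtual fundamental cycle $[X]^{\vir}$ and a virtual structure sheaf $[\cO_X^{\vir}]$ \cite{Lee}.

In most examples the obstruction theory comes from a quasi-smooth derived scheme $\bX$ with truncation $X$, and $[\cO_X^{\vir}]$ is the class of $\cO_{\bX}$. If $X$ is projective and $L$ is a line bundle on $\bX$, the virtual Riemann--Roch theorem of Fantechi--G\"ottsche \cite{FG} and Ciocan-Fontanine--Kapranov \cite{CK2} then reads
\begin{equation}\label{RR}
\sum_i(-1)^i\dim H^i(\bX,L)=\int_{[X]^{\vir}}\mathrm{ch}(L)\,\mathrm{td}(T^{\vir}).
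\end{equation}
Savvas \cite{Sav} has extended virtual Riemann--Roch to the almost perfect obstruction theories of Kiem--Savvas \cite{KS}.

On a smooth variety, Riemann--Roch is used together with Kodaira vanishing, and much of the geometry of the canonical bundle follows from the pair. One may ask whether this second half of the classical theory has a virtual form. For an arbitrary obstruction theory it does not (Remark~\ref{sharp}). We show that it does in two general situations. The first is that of Donaldson--Thomas theory, where the right object is the twisted virtual structure sheaf of Nekrasov--Okounkov \cite{NO}.

\begin{thm*}
Let $\bX$ be a projective quasi-smooth derived scheme and $L$ an ample line bundle on $\bX$.
\begin{enumerate}
\item (Theorem~\ref{main}) If $\bX$ is $(-1)$-shifted symplectic and $N$ is a square root of $K^{\vir}$, then
\[
H^i(\bX,N\otimes L)=0\ \text{ for } i>0,\qquad H^i(\bX,N\otimes L^{-1})=0\ \text{ for } i<0.
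\]
\item (Theorem~\ref{nef}) If $\bX$ has virtual dimension $d$ and nef obstruction sheaf, then
\[
H^q(\bX,\wedge^p\bL_{\bX}\otimes L^{-1})=0\quad\text{for } p+q<d.
\]
\end{enumerate}
\end{thm*}

When $X$ is smooth of dimension $n$ and $\bX=T^*[-1]X$, the bundle $N=\omega_X\otimes\cO_{\bX}$ is the complex $\bigoplus_p\Omega_X^p[n-p]$. Thus both parts contain the classical Kodaira--Akizuki--Nakano theorem.

The same methods show that the virtual canonical bundle controls the curves on the underlying classical scheme.

\begin{thm*}[Theorem~\ref{cone}]
In case (1), every $K^{\vir}$-negative extremal ray of $\NE(X)$ is spanned by a rational curve $C$ with $0<-K^{\vir}\cdot C\le 4\dim X$. These rays are discrete in the half-space $K^{\vir}<0$. In particular, $K^{\vir}$ is nef if $X$ contains no rational curve.
\end{thm*}

Combining vanishing with Riemann--Roch restricts the topology of virtually Fano moduli spaces.

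\begin{cor*}[Corollary~\ref{fano}]
In either case, suppose that $X$ is connected and $-K^{\vir}$ is ample. Then $\gr_F^0H^i(X,\bC)=0$ for all $i>0$, and $X$ has no non-trivial connected finite \'etale cover.
\end{cor*}

We also obtain a Fujita-type theorem on global generation (Corollary~\ref{fujita}).

\medskip

Some special cases were known. If $\bX$ is the zero locus of a $1$-form, or of a section of a nef bundle, on a smooth \emph{projective} variety, one can apply classical vanishing theorems to the terms of the Koszul complex \cite{Laz}. Vanishing theorems for twisted de Rham complexes with a global potential are due to Sabbah--Yu \cite{SYu}. Moduli spaces do not come with presentations of this kind. Bhatt--Blickle--Lyubeznik--Singh--Zhang \cite{BBLSZ} prove the vanishing in (2) for local complete intersections when $p+q$ is less than the codimension of the singular locus. This is the full range when the singularities are isolated, in which case the obstruction sheaf is nef because it has finite support.

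Our proof reduces to Saito's vanishing theorem for mixed Hodge modules \cite{MHM}. The local input is his microlocal $V$-filtration \cite{Sai94}, whose relation to vanishing cycles is developed in \cite{MSS,SY}. That vanishing cycles glue to a mixed Hodge module is a theorem of Brav--Bussi--Dupont--Joyce--Szendr\H{o}i \cite{BBDJS}; see also Kiem--Li \cite{KL}. What we need in addition is a global comparison, in the derived category, between such a Hodge module and $\cO_{\bX}$. Local quasi-isomorphisms do not suffice for this. We write both sides as Gysin pullbacks of one coherent sheaf on an auxiliary vector bundle, so that only sheaves have to be glued.

The proof of the cone theorem follows the pattern of Kawamata's subadjunction \cite{Kaw} and Ambro's quasi-log varieties \cite{Amb}. The role of log canonical centres is played by analogues of the centres of minimal exponent of Schnell--Yang \cite{SY}.

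Our arguments use the derived structure. They do not apply to a general almost perfect obstruction theory, and in particular not to the Kirwan blowups considered in \cite{KS,Sav}.

\subsection*{Layout of the paper}
In \S\ref{s2} we state the results we use on derived schemes and Hodge modules. \S\ref{s3} is local and computes how vanishing cycles change with the potential. \S\ref{s4} carries out the global comparison. The vanishing theorems and their applications are in \S\ref{s5}, and the cone theorem is in \S\ref{s6}.

\subsection*{Notation and conventions}
All schemes are separated and of finite type over $\bC$. Derived schemes are written in bold and their truncations in ordinary type. Complexes are graded cohomologically. A line bundle on $\bX$ is ample if its restriction to $X$ is. A coherent sheaf is nef if every invertible quotient of its pullback to a smooth projective curve has non-negative degree.

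We identify a vector bundle $W$ with its total space, and sheaves on $W$ with $\Sym W^\vee$-modules. The derived pullback along the zero section is written $0_W^*$. It is computed by the Koszul complex. $\cD$-modules are right modules unless stated otherwise.

\section{Background on Derived Schemes and Hodge Modules}\label{s2}

\subsection{Quasi-smooth derived schemes}\label{model}
A derived scheme $\bX$ is quasi-smooth if $\bL_{\bX}$ is perfect of amplitude $[-1,0]$. We put $\bT_{\bX}=\bL_{\bX}^\vee$, $K^{\vir}=\det\bL_{\bX}$ and $\Ob_X=\cH^1(\bT_{\bX})$. If $\bX$ is proper of virtual dimension $d$, Serre duality holds with dualizing complex $K^{\vir}[d]$.

We call $\bX$ quasi-projective if it has an ample line bundle. Every line bundle is then globally generated after a sufficiently ample twist \cite{Ann}. So, given finitely many line bundles on $\bX$, we can choose a closed immersion $\bX\to P$ along which they are all pulled back, with $P$ open in a product of projective spaces. We take $m=\dim P>\dim X$, and we take $P$ projective if $X$ is. Let $I\subset\cO_P$ be the ideal of $X$.

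The $\cO_P$-algebra $\cO_{\bX}$ is represented by a sheaf of dg-algebras
\[
\cA=\bigl(\Sym_{\cO_P}\cE,\ \delta\bigr),\qquad \cE=\bigoplus_{j\le-1}\cE^j,
\]
with each $\cE^j$ a vector bundle. To see this, sheafify the connective truncation of the multigraded algebra of derived sections, and then adjoin generators one degree at a time as in \cite{CK1}. Write $s\colon\cE^{-1}\to I$ for the first differential.

The complex $\cE|_X$, with the linear part of $\delta$, is $\bL_{\bX/P}|_X$. By quasi-smoothness it is a resolution of $E[1]$, where $E$ is a vector bundle on $X$, the virtual conormal bundle. The map $s$ induces
\[
s\colon E\twoheadrightarrow I/I^2,\qquad \sigma=d\circ s\colon E\to T^\vee,\qquad\text{where } T=T_P|_X,
\]
and $\bL_{\bX}|_X=[E\xrightarrow{\sigma}T^\vee]$. In particular $K^{\vir}|_X=\omega_P\otimes\det E^\vee$.

\subsection{Shifted symplectic structures}
Let $\widehat{\DR}$ be the Hodge-completed derived de Rham complex of $\bX$. A $(-1)$-shifted symplectic structure \cite{PTVV} is a class in $H^1(X,F^2\widehat{\DR})$ whose underlying $2$-form induces an equivalence $\bT_{\bX}\simeq\bL_{\bX}[-1]$. Such an $\bX$ is quasi-smooth of virtual dimension zero. An \emph{orientation} is a line bundle $N$ on $\bX$ with an isomorphism $N^{\otimes2}\simeq K^{\vir}$.

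The following exactness statement is well known, cf.\ \cite{BBJ,Toen}.

\begin{lem}\label{exact}
Every class in $H^1(X,F^2\widehat{\DR})$ is the boundary of a class in $H^0(X,\widehat{\DR}/F^2)$.
\end{lem}

\begin{proof}
We have $H^1(X,\widehat{\DR})=H^1(X^{\an},\bC)$ by \cite[\S5]{Toen}, and we must show that this group injects into $H^1(X,\widehat{\DR}/F^2)$. It even injects into $H^1(X_{\red}^{\an},[\cO\to\Omega^1])$, because the kernel of $\cO\to\Omega^1$ on a reduced space is $\bC$.
\end{proof}

\subsection{Mixed Hodge modules}
We denote a mixed Hodge module by its underlying filtered $\cD$-module $(\cM,F)$. We use two formal properties \cite{MHM}; see also the summary in \cite[\S2]{BBDJS}.
\begin{enumerate}
\item[(H1)] Morphisms are strict for $F$. Hence a morphism is determined by its effect on $\gr^F$. This also holds in the analytic category.
\item[(H2)] Algebraic mixed Hodge modules glue in the Zariski topology. By the Riemann--Hilbert correspondence, a morphism between their analytifications is algebraic.
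\end{enumerate}
On a smooth variety $P$, the sum $\gr^F\DR(\cM)=\bigoplus_p\gr_p^F\DR(\cM)$ is the Koszul complex $0^*_{T^*P}(\gr^F\cM)$, in degrees $[-\dim P,0]$. On a singular variety $Z$ it is an object of $D^b_{\mathrm{coh}}(Z)$, compatible with closed immersions.

\begin{defi}
A line bundle $L$ on $X$ is \emph{admissible} if $X_{\red}$ is the complement of a nef effective Cartier divisor $D$, possibly empty, in a reduced projective scheme $\overline X$, and $L|_{X_{\red}}$ extends to an ample line bundle $\overline L$ on $\overline X$.
\end{defi}

\begin{thm}[Saito]\label{saito}
If $\cM$ is a mixed Hodge module on $X_{\red}$ and $L$ is admissible, then $H^i(X_{\red},\gr^F\DR(\cM)\otimes L)=0$ for $i>0$.
\end{thm}

\begin{proof}
For $D$ empty this is \cite[Proposition~2.33]{MHM}. In general, extend $\cM$ to $\overline X$, apply the projective case to the ample bundles $\overline L(kD)$, and take the colimit over $k$.
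\end{proof}

In \S\ref{s6} we also need the description of the lowest Hodge piece \cite{Sai91}, combined with the semipositivity of Hodge bundles \cite{Kaw,FFS}.

\begin{thm}\label{lowest}
Let $\cM$ be a polarizable pure Hodge module with strict support a projective variety $Z$. Let $S$ be the lowest non-zero piece of $F$ on an eigenspace of an automorphism of finite order. Then $S$ is a torsion-free $\cO_Z$-module. If it has rank one, there are a projective resolution $\pi\colon\widetilde Z\to Z$ and a line bundle $\cF$ on $\widetilde Z$ such that
\[
S=\pi_*(\omega_{\widetilde Z}\otimes\cF),\qquad \cF\sim_{\bQ}M+\Gamma,
\]
where $M$ is nef and $\Gamma$ has simple normal crossings and coefficients in $[0,1)$.
\end{thm}

Here $\cF$ is the upper canonical extension of the Hodge line bundle. The statement for an eigenspace reduces to the usual one: tensor with a rank one Hodge structure over a cyclotomic field in which the conjugate eigenline has sufficiently extreme type, and take invariants.

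\section{Microlocal Ideals and Vanishing Cycles}\label{s3}

In this section $U$ is a smooth connected variety with \'etale coordinates $z_1,\dots,z_m$, and $f$ is a non-constant function on $U$. We write $f_i=\partial_if$, $\nabla f$ for the column vector $(f_i)$, and $H$ for the Hessian matrix. The ideal $I=(f_1,\dots,f_m)$ defines the critical scheme $X$, and we assume that $f$ vanishes on $X_{\red}$.

\subsection{The ideals of a potential}
The graph embedding of $f$ gives the left $\cD_{U\times\bC}$-module $B=\cO_U[\partial_t]$, in which
\begin{equation}\label{action}
\partial_i\cdot g\partial_t^p=(\partial_ig)\partial_t^p-f_ig\,\partial_t^{p+1}.
\end{equation}
Let $F_pB$ consist of the elements of degree at most $p$ in $\partial_t$. Let $V^\alpha B$ be the Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\alpha$ is nilpotent on $\gr_V^\alpha B$. It is a decreasing filtration by $\cD_U$-modules with discrete rational jumps, and $\partial_tV^\alpha\subset V^{\alpha-1}$. Moreover,
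\begin{equation}\label{Vfacts}
\cO_U\subset V^{>0}B,\qquad \partial_t\text{ is injective on }\gr_V^\alpha B\text{ for }\alpha<1.
\end{equation}
The vanishing cycles of the constant Hodge module form the mixed Hodge module
\[
\cM_f=\bigoplus_{0\le\alpha<1}\cM_{f,\alpha},\qquad \cM_{f,\alpha}=\omega_U\otimes\gr_V^\alpha B.
\]
It is supported on $X$, and the summands are the eigenspaces of the semisimple part of the monodromy. On each summand the Hodge filtration is induced by $F_\bullet B$, up to a fixed shift which we suppress.

For $p\ge0$, let $J_p^\alpha$ be the ideal of coefficients of $\partial_t^p$ in elements of $F_pB\cap V^\alpha B$. By \eqref{Vfacts}, $V^\alpha B=\cO_U\oplus\partial_tV^{\alpha+1}B$ for $\alpha\le0$. Hence $J_{p+1}^\alpha=J_p^{\alpha+1}$ in this range, and the following definition makes sense.

\begin{defi}[cf.\ \cite{Sai94,MSS,SY}]
The \emph{microlocal ideals} of $f$ are $\cJ^\gamma=J_p^{\gamma-p}$, where $p\ge\max(0,\gamma-1)$ is any integer. We put $\cG^\gamma=\cJ^\gamma/\cJ^{>\gamma}$ and $\cG=\bigoplus_\gamma\cG^\gamma$.
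\end{defi}

These ideals decrease with $\gamma$, and $\cJ^{>0}=\cO_U$. The next lemma is essentially contained in the references above. We prove it in the form that we need.

\begin{lem}\label{local}
\begin{enumerate}
\item $I\cJ^\gamma\subset\cJ^{\gamma+1}$ and $\partial_i\cJ^\gamma\subset\cJ^{\gamma-1}$. Thus $\cG$ is an $\cO_X$-module, on which $f_i$ and $\partial_i$ induce $\cO_X$-linear operators $\xi_i$ and $\theta_i$ of degrees $1$ and $-1$.
\item $\gr_p^F\cM_{f,\alpha}=\omega_U\otimes\cG^{p+\alpha}$, and the right action of $\partial_i$ induces $\xi_i$.
\item Multiplication by $f_i$ sends $F_p\cM_f$ into $F_{p-1}\cM_f$ and induces $\theta_i$.
\item For $x\in X$ and $r\ge1$, we have $\cJ^\gamma\subset\mathfrak m_x^r$ for $\gamma\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha<1$, and let $e\in F_p\cap V^\alpha$ have leading coefficient $g$. Then $-\partial_ie\in F_{p+1}\cap V^\alpha$ has leading coefficient $f_ig$. By \eqref{action}, the element
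\[
e'=\partial_ie+f_i\partial_te\in V^{\alpha-1}
\]
is obtained from $e$ by differentiating its coefficients. So $e'$ lies in $F_p$ and has leading coefficient $\partial_ig$. This proves (1). It also proves (2), since $\gr^F_p\gr_V^\alpha B=J_p^\alpha/J_p^{>\alpha}$.

Write $e'=g_0+\partial_te''$ with $g_0\in\cO_U$ and $e''\in F_{p-1}$. Then
\[
\partial_t(f_ie-e'')=g_0-\partial_ie\in V^{>\alpha-1}.
\]
By \eqref{Vfacts}, $f_ie\equiv e''$ modulo $V^{>\alpha}$, which gives (3).

By A'Campo's theorem \cite{AC}, the monodromy at a critical point has Lefschetz number zero. Therefore $\cM_f$ does not vanish near $x$, and by (2) some $\cJ^\gamma$ is contained in $\mathfrak m_x$. By (1), all derivatives of order less than $r$ of a section of $\cJ^{\gamma+r-1}$ vanish at $x$. This proves (4).
\end{proof}

Let $w$ be an $m\times m$ matrix of holomorphic functions near a point of $X$, and put $\psi_w(z)=z+w\nabla f$. Since $I^r\subset\cJ^r$, Taylor's formula and Lemma~\ref{local}(1) show that $\psi_w^*\cJ^\gamma\subset\cJ^\gamma$. The induced operator on $\cG$ is
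\begin{equation}\label{rho}
\rho(w)=\sum_{k\in\mathbb N^m}\frac1{k!}\,(w\xi)^k\,\theta^k.
\end{equation}
The sum is finite on each $\cG^\gamma$ and depends only on $w|_X$. Expanding $\psi_u\circ\psi_w$ gives
\begin{equation}\label{compose}
\rho(w)\rho(u)=\rho(u+w+uHw).
\end{equation}

\subsection{Change of potential}
The first step in the next proof is a version of Tougeron's finite determinacy argument.

\begin{prop}\label{change}
Let $\mu$ be a symmetric matrix of functions such that $1+\mu H$ is invertible along $X$, and let
\[
f'=f+\tfrac12(\nabla f)^t\mu\,\nabla f.
\]
In an analytic neighbourhood of any point $x\in X$, the following hold.
\begin{enumerate}
\item The functions $f$ and $f'$ have the same critical scheme and the same microlocal ideals.
\item There are a unit $c\in\cO_X^{\an}$ with $c^2=\det(1+\mu H)$ and an isomorphism of mixed Hodge modules $\tau\colon\cM_f\to\cM_{f'}$, preserving the summands, such that $\gr^F\tau=c\,\rho(\mu)$.
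\end{enumerate}
\end{prop}

\begin{proof}
We have $\nabla f'=C\nabla f$ with $C\equiv1+H\mu$ modulo $I$. So the critical schemes agree.

\emph{Step 1: a change of coordinates.} Write
\[
f(z+h)=f(z)+(\nabla f)^th+\tfrac12h^tQ(z,h)h,
\]
with $Q$ symmetric and $Q(z,0)=H$. Then $f\circ\psi_u=f'$ provided that
\begin{equation}\label{toug}
u+u^t+u^tQ(z,u\nabla f)u=\mu.
\end{equation}
On $X$ this says $u+u^t+u^tHu=\mu$, which implies
\begin{equation}\label{factor}
1+\mu H=(1+u^tH)(1+uH),\qquad 1+H\mu=(1+Hu^t)(1+Hu).
\end{equation}
Let $\chi(\lambda)$ be the characteristic polynomial of $\mu H$ at $x$. As $\chi(-1)\ne0$, there is a polynomial $\varphi$ with $(1+\lambda\varphi)^2\equiv1+\lambda$ modulo $\lambda\chi$. The symmetric matrix $u=\varphi(\mu H)\mu$ solves \eqref{toug} at $x$. The derivative of the left side there is
\[
\dot u\longmapsto(1+u^tH)\dot u+\bigl((1+u^tH)\dot u\bigr)^t,
\]
which is onto the symmetric matrices by \eqref{factor}. So \eqref{toug} has a holomorphic solution $u$ near $x$.

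The map $\psi=\psi_u$ is the identity on $X$. Its Jacobian determinant restricts to $c=\det(1+uH)$, and $c^2=\det(1+\mu H)$ by \eqref{factor}. Hence $\psi$ is a local automorphism, and
\[
\cJ^\gamma(f')=\psi^*\cJ^\gamma(f)\subset\cJ^\gamma(f).
\]
The inverse of $\psi$ has the form $z+w\nabla f'$, so the same argument gives the opposite inclusion. This proves (1).

\emph{Step 2: the isomorphism.} Put $h=u\nabla f$. On any $\cD$-module $\cM$ on which $I$ acts locally nilpotently, define
\[
\Psi(e)=\sum_k\frac1{k!}\,e\cdot h^k\partial^k.
\]
This is a finite sum. The series $\sum h^k\partial^k/k!$ is the Taylor expansion of the operator $\psi^*$. It follows that $\Psi$ is an isomorphism of $\cD$-modules $\psi_*\cM\to\cM$, functorial in $\cM$. It induces the identity on $\cM\otimes_{\cD}\cO$, regarded as a sheaf on $X$. Resolving $\cM$ by induced modules supported on $X$, we see that $\Psi$ induces the identity on the de Rham complex.

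Transport of structure gives an isomorphism of mixed Hodge modules $\psi^*\colon\cM_f\to\psi_*\cM_{f'}$. Set $\tau=\Psi\circ\psi^*$. By the previous paragraph, $\tau$ respects the rational structure, the weight filtration and the summands. It respects $F$ because $I\cdot F_p\subset F_{p-1}$.

\emph{Step 3: the symbol.} On $\gr^F=\omega_U\otimes\cG$, the map $\psi^*$ induces $c\,\rho(u)$. To compute $\gr^F\Psi$ we apply Lemma~\ref{local} to $f'$. The vector $\partial$ induces $C\xi$, and $h=uC^{-1}\nabla f'$ induces $uC^{-1}\theta$. Therefore
\[
\gr^F\Psi=\sum_k\frac1{k!}(C\xi)^k(uC^{-1}\theta)^k=\rho(w),\qquad w=(1+\mu H)^{-1}u^t(1+H\mu).
\]
By \eqref{factor}, $(1+uH)w=u^t(1+Hu)$ on $X$. Hence $u+w+uHw=\mu$ on $X$, and \eqref{compose} gives $\gr^F\tau=c\,\rho(\mu)$.
\end{proof}

\section{Twisted Virtual Structure Sheaves and Hodge Modules}\label{s4}

Throughout this section, $\bX$ is a quasi-projective $(-1)$-shifted symplectic derived scheme with orientation $N$. We use the notation of \S\ref{model}. The bundle $E$ has rank $m$.

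\subsection{Local potentials}
A section $\mu=\sum x_jy_j$ of $\Sym^2E$ has an image $s(\mu)\in I^2/I^3$. We also regard it as the symmetric map
\[
\mu\colon E^\vee\to E,\qquad \eta\mapsto\sum\bigl(\eta(y_j)x_j+\eta(x_j)y_j\bigr).
\]
The existence of local potentials is due to Brav--Bussi--Joyce \cite{BBJ}, and their compatibility modulo $I^2$ is Joyce's d-critical structure \cite{Joy}. We need to retain one more piece of the symplectic form, the cocycle $\mu_{ab}$ below.

\begin{prop}\label{atlas}
There are finitely many Zariski open sets $P_a\subset P$ covering $X$, functions $f_a$ on $P_a$, isomorphisms $\beta_a\colon T\to E$ over $X_a=X\cap P_a$, and a \v Cech $1$-cocycle $\mu_{ab}$ with values in $\Sym^2E$, such that:
\begin{enumerate}
\item $f_a$ has critical scheme $X_a$ and vanishes on $(X_a)_{\red}$, and $s\beta_a(v)\equiv v(f_a)$ modulo $I^2$ for every vector field $v$;
\item $f_b-f_a$ lies in $I^2$ and has class $s(\mu_{ab})$ in $I^2/I^3$;
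\item $\beta_b=\beta_a+\mu_{ab}\sigma^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $\widehat{\DR}/F^2$ is represented by
\[
\mathcal C^j=\cA^j\oplus(\Omega^1_{\cA})^{j-1},\qquad (g,\lambda)\longmapsto(\delta g,\ dg-\delta\lambda).
\]
By Lemma~\ref{exact}, the symplectic form has a primitive, given by a \v Cech hypercocycle on an affine cover. Denote its first two components by
\[
(g_a,\lambda_a)\in\mathcal C^0,\qquad (g_{ab},\nu_{ab})\in\mathcal C^{-1},
\]
so that the differential of the second is $(g_b,\lambda_b)-(g_a,\lambda_a)$.

A section of $(\Omega^1_{\cA})^{-1}$ is uniquely $\lambda=\tilde\beta+dx$ with $\tilde\beta\in\cE^{-1}\otimes\Omega_P$ and $x\in\cE^{-1}$. Define
\[
\Phi(g,\lambda)=(g-s(x),\ \beta)\in\cO_P\oplus(E\otimes T^\vee),
\]
where $\beta$ is the image of $\tilde\beta$. Put $(f_a,\beta_a)=\Phi(g_a,\lambda_a)$. The cocycle condition $dg_a=\delta\lambda_a$ becomes
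\begin{equation}\label{df}
df_a=(s\otimes1)\tilde\beta_a.
\end{equation}

Locally, a section of $(\Omega^1_{\cA})^{-2}$ is a sum of terms $x\,dy$, $de$ and $e\eta$, where $x,y\in\cE^{-1}$, $e\in\cA^{-2}$ and $\eta\in\Omega_P$. Consider the projection
\[
\varpi\colon(\Omega^1_{\cA})^{-2}\to(\Omega^1_{\cA/P})^{-2}=\cE^{-2}\oplus(\cE^{-1}\otimes\cE^{-1})\to\Sym^2E.
\]
It sends $x\,dy$ to $xy$ and kills the other two kinds of terms. It also kills the image of $\delta$, because $\delta\cA^{-2}$ maps to zero in $E$. Hence $\mu_{ab}=\varpi(\nu_{ab})$ is a cocycle.

The map $\Phi$ kills the differentials of $(x,0)$, $(0,de)$ and $(0,e\eta)$. Since
\[
-\delta(x\,dy)=x\,d(sy)+y\,d(sx)-d\bigl(s(x)y\bigr),
\]
it sends the differential of $(0,x\,dy)$ to
\[
\bigl(s(x)s(y),\ x\otimes\sigma(y)+y\otimes\sigma(x)\bigr).
\]
This proves (2) and (3).

It remains to make $\beta_a$ invertible. Differentiating \eqref{df} shows that $\sigma\beta_a$ is the Hessian of $f_a$, so it is symmetric. The symplectic form is $d\tilde\beta_a$ up to sign. Its non-degeneracy implies that, in each fibre, $\beta_a$ is injective on $\ker\sigma^\vee$. Thus $(\beta_a,\sigma^\vee)$ embeds each fibre of $T$ as a Lagrangian subspace of $E\oplus E^\vee$, with the standard symplectic form. A Lagrangian transverse to this one and to $E$ has the form $\{(-\mu\eta,\eta)\}$ with $\mu$ symmetric, and then $\beta_a+\mu\sigma^\vee$ is invertible. After refining the cover and changing the hypercocycle by the coboundary of sums of terms $(0,x\,dy)$, we may therefore assume that every $\beta_a$ is invertible.

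By \eqref{df} and Nakayama's lemma, the critical scheme of $f_a$ is $X_a$ once $P_a$ is small enough. Finally, the $f_a$ define a locally constant function on $X_{\red}$, which we subtract.
\end{proof}

Choose coordinates on $P_a$ and use the frame $\beta_a(\partial_i)$ of $E$. Then $\sigma=H$ and $\beta_b=1+\mu_{ab}H$. By (2) there is a symmetric lift $\mu$ of the matrix $\mu_{ab}$ with $f_b=f_a+\frac12(\nabla f_a)^t\mu\nabla f_a$. So Proposition~\ref{change} applies on overlaps.

In particular, the microlocal ideals of the $f_a$ glue to ideals $\cJ^\gamma\subset\cO_P$, equal to $\cO_P$ away from $X$. The sheaf $\cG$ is now a global graded module over $\Sym E$, acting through $s$. By Lemma~\ref{local}(2) it is a coherent sheaf on $E^\vee$.

\subsection{A filtration of the virtual structure sheaf}

\begin{prop}\label{filtration}
The complex $\cA$ is quasi-isomorphic to a complex of $\cO_P$-modules with a finite filtration whose associated graded complex is quasi-isomorphic to $0_{E^\vee}^*\cG$.
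\end{prop}

\begin{proof}
Define
\[
G^\gamma\cA=\bigoplus_{k\ge0}\cJ^{\gamma-k}\cdot\Sym^k\cE.
\]
This is a subcomplex because $I\cJ^\gamma\subset\cJ^{\gamma+1}$, and $G^0\cA=\cA$. We have
\[
\gr_G^\gamma\cA=\bigoplus_{k}\cG^{\gamma-k}\otimes\Sym^k(\cE|_X),
\]
a finite sum. Its differential has two parts: the linear part of $\delta$, and the action of $\cE^{-1}$ on $\cG$. The action factors through $E$, and $\cE|_X\to E[1]$ is locally a homotopy equivalence. Filtering by $k$, we obtain a quasi-isomorphism
\[
\gr_G\cA\longrightarrow\cG\otimes\Sym(E[1])=0_{E^\vee}^*\cG.
\]

As $\cG$ is finitely generated over $\Sym E$, its Koszul homology is coherent over $\cO_X$. So there is a $\gamma_0$ such that $\gr_G^\gamma\cA$ is acyclic for $\gamma\ge\gamma_0$. We claim that $G^{\gamma_0}\cA$ is acyclic. This is clear away from $X$. At $x\in X$, a cycle of degree $j$ in $G^{\gamma_0}\cA$ is homologous to a cycle in $G^\gamma\cA$ for every $\gamma$. By Lemma~\ref{local}(4), it therefore lies in $\delta(G^{\gamma_0}\cA^{j-1})+\mathfrak m_x^r\cA^j$ for every $r$. By Krull's intersection theorem it is a boundary.

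The required complex is $\cA/G^{\gamma_0}\cA$.
\end{proof}

\subsection{From the normal bundle to the cotangent bundle}

\begin{prop}\label{transfer}
There is a graded coherent sheaf $\cS$ on $T^\vee$ with the following properties.
\begin{enumerate}
\item $0_{T^\vee}^*\cS\simeq0_{E^\vee}^*\cG$ in the derived category of $X$.
\item Over $X_a$ there is a graded isomorphism $\epsilon_a\colon\cS\to\cG$, where $T$ acts on $\cG$ through $\beta_a$. In coordinates on $P_a$ we have $\epsilon_b\epsilon_a^{-1}=\rho(\mu_{ab})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be the vector bundle obtained by gluing the bundles $(E\oplus E^\vee)|_{X_a}$ along $(v,\eta)\mapsto(v+\mu_{ab}\eta,\eta)$. By Proposition~\ref{atlas}(3), the following formulas define global maps:
\begin{align*}
j&\colon T\to W, & j(t)&=(\beta_at,\ \sigma^\vee t),\\
p&\colon W\to E^\vee, & p(v,\eta)&=\eta,\\
q&\colon W\to T^\vee, & q(v,\eta)&=\beta_a^\vee\eta-\sigma v.
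\end{align*}
Both $p$ and $q$ are surjective. Since $\sigma\beta_a$ is symmetric, $qj=0$. Comparing ranks, $q$ is a torsor under $T$, which acts by translation through $j$.

By Lemma~\ref{local}(1), vector fields on $P$ induce an action of $T$ on $\cG$ by $\cO_X$-linear operators of degree $-1$. These operators commute and are locally nilpotent. They satisfy $[t,x]=\langle\sigma(x),t\rangle$ for $t\in T$ and $x\in E$. Exponentiating, $\cG$ becomes equivariant for the translation action of $T$ on $E^\vee$ through $\sigma^\vee$. Hence $p^*\cG$ is $T$-equivariant, and it descends along $q$:
\[
p^*\cG=q^*\cS,\qquad \cS=(p^*\cG)^T.
\]
As $p$ and $q$ are flat, applying $0_W^*$ gives (1).

The subbundle $\Lambda_a=\{v=0\}$ of the chart $a$ maps isomorphically to both $E^\vee$ and $T^\vee$. Restriction to $\Lambda_a$ defines $\epsilon_a$. In coordinates, $p^*\cG=\cG[v_1,\dots,v_m]$, and $\partial_i$ acts by $\theta_i+\partial/\partial v_i$. So
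\[
\epsilon_a^{-1}(g)=\sum_k\frac1{k!}(-v)^k\theta^kg.
\]
In the same chart, $\Lambda_b$ is given by $v=-\mu_{ab}\xi$. Substituting this gives $\rho(\mu_{ab})g$. These transition maps have degree zero, so the gradings glue.
\end{proof}

\subsection{Gluing the vanishing cycles}

\begin{thm}\label{comparison}
There is an algebraic mixed Hodge module $\cM$ on $P$, supported on $X$, with an automorphism of finite order whose eigenspaces $\cM_\alpha$, $0\le\alpha<1$, satisfy
\[
\gr_p^F\cM_\alpha\cong\cS^{p+\alpha}\otimes N,
\]
compatibly with the action of $\Sym T_P$. Consequently
\[
\gr^F\DR(\cM)\simeq(0_{E^\vee}^*\cG)\otimes N
\]
in the derived category of $P$.
\end{thm}

\begin{proof}
Consider the \'etale double cover of $X_a$ parametrizing isomorphisms $r\colon\omega_P|_X\to N|_X$ whose square is
\[
1\otimes(\det\beta_a^\vee)^{-1}\colon\ \omega_P^{\otimes2}|_X\longrightarrow\omega_P\otimes\det E^\vee=K^{\vir}|_X.
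\]
After refining the cover, it is given by the square root of a unit and extends to $P_a$. Let $Q_a$ be its sign local system, and put $\cM_a=\cM_{f_a}\otimes Q_a$. By Lemma~\ref{local}(2), we have an algebraic isomorphism of $\Sym T_P$-modules
\[
\iota_a\colon\gr^F\cM_a\longrightarrow(\cS\otimes N)|_{X_a},\qquad \vartheta\otimes g\otimes[r]\longmapsto\epsilon_a^{-1}(g)\otimes r(\vartheta).
\]

Near a point of $X_a\cap X_b$, take $\tau$ and $c$ from Proposition~\ref{change}. Since $\det\beta_b=c^2\det\beta_a$, the rule $r\mapsto r/c$ identifies $Q_a$ with $Q_b$. Tensoring this with $\tau$ gives an analytic isomorphism of mixed Hodge modules $\tau_{ab}\colon\cM_a\to\cM_b$. We have $\gr^F\tau=c\,\rho(\mu_{ab})$ and $\epsilon_b\epsilon_a^{-1}=\rho(\mu_{ab})$. Therefore
\begin{equation}\label{glue}
\iota_b\circ\gr^F\tau_{ab}=\iota_a.
\end{equation}
By (H1), equation \eqref{glue} determines $\tau_{ab}$. So the local isomorphisms patch over $P_a\cap P_b$ and satisfy the cocycle condition. By (H2), the $\cM_a$ and the zero module on $P\setminus X$ glue to an algebraic mixed Hodge module $\cM$. The semisimple parts of the monodromy glue because the $\tau_{ab}$ preserve the summands, and the $\iota_a$ glue by \eqref{glue}. The last assertion follows from Proposition~\ref{transfer}(1).
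\end{proof}

\section{Virtual Kodaira--Akizuki--Nakano Vanishing}\label{s5}

We treat the symplectic case first and allow $X$ to be non-proper. The case of a nef obstruction sheaf will follow by passing to the shifted cotangent bundle.

\subsection{The symplectic case}

\begin{thm}\label{main}
Let $\bX$ be a quasi-projective $(-1)$-shifted symplectic derived scheme with orientation $N$. Let $L$ be a line bundle on $\bX$ whose restriction to $X$ is admissible. Then
\[
H^i(\bX,N\otimes L)=0\quad\text{for } i>0.
\]
If $X$ is projective and $L$ is ample, then also $H^i(\bX,N\otimes L^{-1})=0$ for $i<0$.
\end{thm}

\begin{proof}
Choose $P$ so that $N$ and $L$ extend to it. Then
\[
H^i(\bX,N\otimes L)=H^i(P,\cA\otimes N\otimes L).
\]
By Proposition~\ref{filtration} and Theorem~\ref{comparison}, the complex $\cA\otimes N\otimes L$ has, up to quasi-isomorphism, a finite filtration with associated graded $\gr^F\DR(\cM)\otimes L$. By Theorem~\ref{saito}, the graded pieces have no cohomology in positive degrees. This proves the first statement. The second follows by Serre duality, as the dualizing complex is $N^{\otimes2}$.
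\end{proof}

\subsection{The case of a nef obstruction sheaf}

\begin{thm}\label{nef}
Let $\bY$ be a projective quasi-smooth derived scheme of virtual dimension $d$ with $\Ob_Y$ nef, and let $L$ be an ample line bundle on $\bY$. Then
\begin{align*}
H^q(\bY,\wedge^p\bT_{\bY}\otimes K^{\vir}\otimes L)&=0\quad\text{for } q>p,\\
H^q(\bY,\wedge^p\bL_{\bY}\otimes L^{-1})&=0\quad\text{for } p+q<d.
\end{align*}
\end{thm}

\begin{proof}
Let $\bX=T^*[-1]\bY=\Spec_{\bY}\Sym(\bT_{\bY}[1])$. It is affine over $\bY$, hence quasi-projective, and it is $(-1)$-shifted symplectic \cite{PTVV}. Its cotangent complex is an extension of the pullbacks of $\bT_{\bY}[1]$ and $\bL_{\bY}$. So the pullback $N$ of $K^{\vir}_{\bY}$ is an orientation.

The truncation $X=\Spec_Y\Sym\Ob_Y$ is the complement of a Cartier divisor $D\in|\cO(1)|$ in $\operatorname{Proj}_Y\Sym(\Ob_Y\oplus\cO_Y)$. An invertible quotient of $\Ob_Y\oplus\cO_Y$ on a curve receives a non-zero map from one of the summands, so $D$ is nef. It is also relatively ample. Hence $L(D)$ is ample, and the pullback of $L$ to $X$ is admissible.

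Now
\[
H^i(\bX,N\otimes L)=\bigoplus_{p\ge0}H^{i+p}(\bY,\wedge^p\bT_{\bY}\otimes K^{\vir}\otimes L),
\]
so the first statement follows from Theorem~\ref{main}. The second is its Serre dual.
\end{proof}

For example, if $Y$ is a projective local complete intersection with $\mathcal Ext^1(\bL_Y,\cO_Y)$ nef, then $\omega_Y\otimes L$ has no higher cohomology, and $h^0(\omega_Y\otimes L)$ is computed by \eqref{RR}. Here $Y$ need not be reduced.

\begin{rmk}\label{sharp}
Some hypothesis on the obstruction theory is necessary. Let $\bY$ be the derived zero locus of the zero section of $\cO(-a)$ on $\bP^1$, so that $\Ob_Y=\cO(-a)$. Then $H^1(\bY,K^{\vir}(1))=H^1(\bP^1,\cO(-1-a))$. This is non-zero exactly when $a\ge1$, that is, when $\Ob_Y$ is not nef.
\end{rmk}

\subsection{Applications in Donaldson--Thomas theory}
Let $X$ be a projective moduli space of stable sheaves of positive rank and fixed determinant on a smooth projective Calabi--Yau threefold, for instance a Hilbert scheme of curves. Its derived enhancement is $(-1)$-shifted symplectic \cite{PTVV}, is orientable \cite{NO,JU}, and carries an ample determinant line bundle. So Theorem~\ref{main} applies. By \eqref{RR}, the Donaldson--Thomas invariant is
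\[
\deg[X]^{\vir}=\sum_{j\ge0}(-1)^j\dim H^{-j}(\bX,N\otimes L)
\]
for every ample $L$. The next two corollaries concern the classical moduli scheme.

\begin{cor}\label{fujita}
Let $\bX$ be a projective $(-1)$-shifted symplectic derived scheme with orientation $N$, and let $n=\dim X$. If $L$ is ample and generated by sections on $\bX$, then $(N\otimes L^{n+1})|_X$ is globally generated.
\end{cor}

\begin{proof}
General $n+1$ sections of $L$ define a finite morphism $\pi\colon\bX\to\bP^n$. Put $\cF=\pi_*(N\otimes L^{n+1})$. By Theorem~\ref{main}, $R\Gamma(\cF(-j))$ lies in degrees $\le0$ for $0\le j\le n$. By Beilinson's resolution of the diagonal, the cone of $R\Gamma(\cF)\otimes\cO\to\cF$ is an iterated extension of the complexes $R\Gamma(\cF(-j))\otimes\Omega^j(j)[j]$, for $1\le j\le n$. So the cone lies in negative degrees. Hence $\cH^0(\cF)=\pi_*((N\otimes L^{n+1})|_X)$ is globally generated. As $\pi$ is finite, the claim follows.
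\end{proof}

\begin{cor}\label{fano}
Let $\bX$ be connected, projective and quasi-smooth, with $-K^{\vir}$ ample. Suppose that $\bX$ is oriented $(-1)$-shifted symplectic, or that $\Ob_X$ is nef. Then
\[
H^i(\bX,\cO_{\bX})=0\quad\text{and}\quad\gr_F^0H^i(X,\bC)=0\qquad\text{for } i>0,
\]
and $X$ has no non-trivial connected finite \'etale cover.
\end{cor}

\begin{proof}
For the first vanishing, take $L=N^{-1}$ in Theorem~\ref{main}, or $L=(K^{\vir})^{-1}$ and $p=0$ in Theorem~\ref{nef}.

Let $\underline\Omega^0_X$ be the Du Bois complex of $X_{\red}$. The map
\[
H^i(X,\bC)\to H^i(X,\underline\Omega_X^0)=\gr_F^0H^i(X,\bC)
\]
is surjective \cite{DB}. It is induced by the composite $\bC_X\to\cA^{\an}|_X\to\cO_X^{\an}\to(\underline\Omega^0_X)^{\an}$, where the restriction is that of sheaves of vector spaces. By GAGA it factors through $H^i(\bX,\cO_{\bX})$. This gives the second vanishing, and therefore $\chi(\underline\Omega^0_X)=1$.

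A connected \'etale cover $X'\to X$ of degree $e$ lifts to $\bX$, and the lift satisfies the same hypotheses. The Du Bois complex is compatible with \'etale pullback, so Riemann--Roch gives $1=\chi(\underline\Omega^0_{X'})=e\,\chi(\underline\Omega_X^0)=e$.
\end{proof}

\section{The Cone Theorem}\label{s6}

In this section $\bX$ is a projective $(-1)$-shifted symplectic derived scheme with orientation $N$, and $n=\dim X$. We first show that $X$ is built from subvarieties on which $N$ is, up to a small ample class, a log canonical divisor.

\begin{prop}\label{subadj}
There is a chain of closed subsets $\emptyset=Y_0\subset\dots\subset Y_l=X$, with $Y_i=Y_{i-1}\cup Z_i$ and $Z_i$ irreducible, having the following property. For every ample $\bQ$-divisor $A$ on $X$, there is an effective $\bQ$-divisor $\Delta_i$ on the normalization $Z_i^\nu$ such that
\[
K_{Z_i^\nu}+\Delta_i\sim_{\bQ}(N+A)|_{Z_i^\nu}
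\]
and $(Z_i^\nu,\Delta_i)$ is klt over $Z_i\setminus Y_{i-1}$.
\end{prop}

\begin{proof}
Let $X_\gamma$ be the scheme defined by $\cJ^{>\gamma}+I$, and let $X'_\gamma\subset X_\gamma$ be the zero set of $\cJ^\gamma$. By Lemma~\ref{local}(4), these sets grow from $\emptyset$ to $X$ in finitely many steps. So it is enough to construct a chain from $X'_\gamma$ to $X_\gamma$. Write $\gamma=p+\alpha$ with $p$ an integer and $0\le\alpha<1$.

\emph{Step 1: the chain.} The operators \eqref{rho} are the identity modulo $E\cdot\cG$. So the maps $\epsilon_a$ induce a global map $\cS\to\cG/E\cG$. Using Theorem~\ref{comparison}, we obtain
\[
\kappa\colon F_p\cM_\alpha\longrightarrow\cS^\gamma\otimes N\longrightarrow\frac{\cJ^\gamma}{\cJ^{>\gamma}+I\cJ^{\gamma-1}}\otimes N\longrightarrow N|_{X_\gamma}.
\]
Outside $X'_\gamma$ we have $\cJ^\gamma=\cO_P$ and $I\subset\cJ^{>\gamma}$. There $F_{p-1}\cM_\alpha=0$ and $\kappa$ is an isomorphism.

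The weight filtration and the decomposition by strict support give a monodromy-invariant filtration $0=\cM^0\subset\dots\subset\cM^r=\cM$ in which $\cM^j/\cM^{j-1}$ is pure with strict support $Z^j$. Put $S^j=F_p(\cM^j/\cM^{j-1})_\alpha$. Define ideals $\mathfrak b_j\subset\cO_{X_\gamma}$ by $\kappa(F_p\cM^j_\alpha)=\mathfrak b_j\otimes N$, and let $Y^j$ be the union of $X'_\gamma$ with the zero set of $\mathfrak b_j$. These sets decrease from $Y^0=X_\gamma$ to $Y^r=X'_\gamma$. By (H1),
\begin{equation}\label{piece}
S^j\cong(\mathfrak b_j/\mathfrak b_{j-1})\otimes N\qquad\text{outside } X'_\gamma.
\end{equation}

Suppose that $Y^{j-1}\ne Y^j$. By \eqref{piece}, $S^j$ is non-zero at every point of $Y^{j-1}\setminus Y^j$. So this set lies in $Z^j$, and $Z^j\not\subset Y^j$. The sheaf $F_{p-1}(\cM^j/\cM^{j-1})_\alpha$ vanishes generically on $Z^j$, hence everywhere, by strict support. Thus $S^j$ is the lowest Hodge piece, and it is a torsion-free $\cO_{Z^j}$-module by Theorem~\ref{lowest}.

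It now follows from \eqref{piece} that $\mathfrak b_{j-1}$ vanishes on $Z^j$ and is the ideal of $Z^j$ outside $Y^j$. Therefore $Y^{j-1}=Y^j\cup Z^j$, and $\kappa$ induces an injection
\begin{equation}\label{inj}
S^j\hookrightarrow N|_{Z^j}
\end{equation}
which is an isomorphism outside $Y^j$. The distinct sets $Y^j$ form our chain.

\emph{Step 2: the boundary.} Write $Z=Z^j$ and $Y=Y^j$, and apply Theorem~\ref{lowest} to the rank one sheaf $S^j$. The generic isomorphism \eqref{inj} determines an integral divisor $R$ on $\widetilde Z$ with
\[
\omega_{\widetilde Z}\otimes\cF=\pi^*N\otimes\cO(R),\qquad\pi_*\cO(R)\subset\cO_Z.
\]
This inclusion shows that the positive part of $R$ is exceptional over $Z^\nu$. It is an equality outside $Y$, so $R$ is effective over $Z\setminus Y$.

The divisor $M+\pi^*A$ is nef and big. Hence it is $\bQ$-linearly equivalent to an effective $D$ such that $(\widetilde Z,\Gamma+D)$ is klt. We then have
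\[
K_{\widetilde Z}+\Gamma+D-R\sim_{\bQ}\pi^*(N+A).
\]
The pushforward $\Delta$ of $\Gamma+D-R$ to $Z^\nu$ is effective and satisfies $K_{Z^\nu}+\Delta\sim_{\bQ}N+A$. The pullback of $K_{Z^\nu}+\Delta$ is the left side of the display, so $(Z^\nu,\Delta)$ is klt over $Z\setminus Y$.
\end{proof}

We use the cone theorem of Ambro and Fujino for pairs with arbitrary singularities.

\begin{thm}[{\cite{Amb}, \cite[Theorem~1.1]{Fuj}}]\label{AF}
Let $Z$ be a normal projective variety, $\Delta$ an effective $\bQ$-divisor with $K_Z+\Delta$ $\bQ$-Cartier, and $A$ an ample $\bQ$-divisor. Then $\NE(Z)$ is the sum of $\NE(Z)_{K_Z+\Delta+A\ge0}$, the image of the cone of curves of the non-lc locus, and finitely many rays spanned by rational curves $C$ with $0<-(K_Z+\Delta)\cdot C\le2\dim Z$.
\end{thm}

\begin{thm}\label{cone}
For every ample $\bQ$-divisor $A$ on $X$ there are finitely many rational curves $C_j\subset X$, with $0<-K^{\vir}\cdot C_j\le4n$, such that
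\[
\NE(X)=\NE(X)_{K^{\vir}+A\ge0}+\sum_j\mathbb R_{\ge0}[C_j].
\]
\end{thm}

\begin{proof}
Fix a rational $\varepsilon>0$ and apply Proposition~\ref{subadj} with $\varepsilon A$. Every curve in $Y_i$ lies in $Y_{i-1}$ or in $Z_i$, and the non-lc locus of $(Z_i^\nu,\Delta_i)$ maps into $Y_{i-1}$. By Theorem~\ref{AF} and induction on $i$,
\begin{equation}\label{eps}
\NE(X)=\NE(X)_{N+2\varepsilon A\ge0}+\sum_k\mathbb R_{\ge0}[C_k],
\end{equation}
for finitely many rational curves with $-(N+\varepsilon A)\cdot C_k\le2n$. In the induction we use that a finite sum of closed subcones of the pointed cone $\NE(X)$ is closed.

The cone $\NE(X)$ is generated by its extremal rays. Since $K^{\vir}=2N$, taking $\varepsilon=1/4$ in \eqref{eps} shows that only finitely many of them are negative on $K^{\vir}+A$.

Consider any $N$-negative extremal ray. On it we have $A=-aN$ for some $a>0$. For small $\varepsilon$ the ray is negative on $N+2\varepsilon A$. So by \eqref{eps} it is spanned by a rational curve $C$ with
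\[
-N\cdot C\le\frac{2n}{1-\varepsilon a}.
\]
The left side is an integer, so it is at most $2n$ once $\varepsilon$ is small enough. Thus $0<-K^{\vir}\cdot C\le4n$.
\end{proof}

\end{document}
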